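\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\ccr}{\chi_{\mathrm{cr}}}
\newcommand{\bN}{\overline N}
\newcommand{\bd}{\overline d}

\begin{document}
\title{Degree conditions for $H$-tilings with tiles of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed graph $H$, K\"uhn and Osthus found the minimum degree that forces an $H$-factor: it is $(1-1/\chi^*(H))n$ up to an additive constant. Their proof applies once $n$ exceeds a tower-type function of $|H|$. We show that the same threshold holds for tiles that grow polynomially with $n$. If $H$ is an $r$-chromatic $d$-degenerate graph on $h$ vertices, then for every multiple $n$ of $h$, minimum degree $(1-1/\chi^*(H))n+h^{Cd}$ forces an $H$-factor, where $C$ depends only on $r$. We also show that the Ore-type condition $d(x)+d(y)\ge 2(1-1/\ccr(H))n$ forces an $H$-tiling that misses at most $h^{Cd}$ vertices. In both results $h^{Cd}$ is best possible up to the value of $C$.
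\end{abstract}

\section{Introduction}

\subsection{Tilings with a fixed graph}

A family of vertex-disjoint copies of a graph $H$ in a graph $G$ is called an \emph{$H$-tiling}, and an \emph{$H$-factor} if it covers $V(G)$. Hajnal and Szemer\'edi~\cite{HS} determined the minimum degree that forces a $K_r$-factor. Alon and Yuster~\cite{AY} showed that minimum degree $(1-1/\chi(H)+o(1))n$ forces an $H$-factor, and Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} reduced the error term to a constant.

Koml\'os~\cite{Komlos} discovered that almost perfect tilings are governed by a smaller parameter. Suppose that $\chi(H)=r\ge2$, and let $\sigma(H)$ be the least size of a color-class in a proper $r$-coloring of $H$. The \emph{critical chromatic number} of $H$ is
\[
\ccr(H)=(r-1)\frac{|H|}{|H|-\sigma(H)}.
\]
The following theorem was conjectured by Koml\'os.

\begin{thm}[Shokoufandeh and Zhao~\cite{SZ}]\label{thm:SZ}
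For every graph $H$ there is $C(H)$ such that every sufficiently large $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\ccr(H))n$ has an $H$-tiling missing at most $C(H)$ vertices.
\end{thm}

For $H$-factors one must also take divisibility into account. Let $\hcf_\chi(H)$ be the greatest common divisor of all differences between the sizes of two color-classes of a proper $r$-coloring of $H$, or $\infty$ if all these differences vanish. Let $\hcf_c(H)$ be the greatest common divisor of the orders of the components of $H$. One writes $\hcf(H)=1$ if either $r\ge3$ and $\hcf_\chi(H)=1$, or $r=2$, $\hcf_c(H)=1$ and $\hcf_\chi(H)\le2$. Put $\chi^*(H)=\ccr(H)$ if $\hcf(H)=1$, and $\chi^*(H)=r$ otherwise.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every graph $H$ there is $C(H)$ such that every graph $G$ whose order $n$ is divisible by $|H|$ and with $\delta(G)\ge(1-1/\chi^*(H))n+C(H)$ has an $H$-factor. The coefficient $1-1/\chi^*(H)$ cannot be lowered for any $H$.
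\end{thm}

K\"uhn, Osthus, and Treglown~\cite{KOT} studied tilings under Ore-type conditions and conjectured an Ore-type form of Theorem~\ref{thm:SZ}. This was proved recently.

\begin{thm}[Gao, Guo, Wang, and Zhang~\cite{GGWZ}]\label{thm:GGWZ}
For every graph $H$ there is $C(H)$ such that every sufficiently large $n$-vertex graph with $d(x)+d(y)\ge2(1-1/\ccr(H))n$ for all nonadjacent $x\ne y$ has an $H$-tiling missing at most $C(H)$ vertices.
\end{thm}

\subsection{Tilings with large graphs}

The proofs of Theorems~\ref{thm:SZ}--\ref{thm:GGWZ} apply the Regularity Lemma with a precision that depends on $H$. They give information only when $n$ exceeds a tower-type function of $|H|$. This leaves a basic question open: how large can $H$ be before these thresholds fail?

For a single copy of $H$, this question leads to the quantitative Erd\H{o}s--Stone theorems of Chv\'atal and Szemer\'edi~\cite{CS} and of Bollob\'as and Kohayakawa~\cite{BK}. For tilings, the results for general large graphs that we know of assume an additional $\varepsilon n$ in the degree, with $\varepsilon$ fixed. At the threshold given by the chromatic number, they include the bandwidth theorem~\cite{BST}, its extension to arrangeable graphs~\cite{BTW}, Lee's almost spanning version for degenerate graphs~\cite{Lee}, and the tilings by complete multipartite graphs of logarithmic order found by Wang and Wei~\cite{WW}. At the threshold given by the critical chromatic number, Hurley, Joos, and Lang~\cite{HJL} treated large tiles of bounded maximum degree.

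We answer the question in terms of the order and the degeneracy of $H$. Recall that $H$ is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. The next two theorems hold for graphs $G$ of every order and place no restriction on the maximum degree of $H$.

\begin{thm}\label{thm:perfect}
For every $r\ge2$ there is $C=C(r)$ with the following property. Let $H$ be an $r$-chromatic $d$-degenerate graph on $h$ vertices, and let $G$ be a graph on $n$ vertices with $h\mid n$. If
\[
\delta(G)\ge\left(1-\frac1{\chi^*(H)}\right)n+h^{Cd},
\]
then $G$ has an $H$-factor.
\end{thm}

\begin{thm}\label{thm:ore}
For every $r\ge2$ there is $C=C(r)$ with the following property. Let $H$ be an $r$-chromatic $d$-degenerate graph on $h$ vertices. If $G$ is a graph on $n$ vertices and
\[
d(x)+d(y)\ge2\left(1-\frac1{\ccr(H)}\right)n
\]
for all nonadjacent $x\ne y$, then $G$ has an $H$-tiling missing at most $h^{Cd}$ vertices.
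\end{thm}

In particular, the K\"uhn--Osthus threshold is valid with error $\sqrt n$ whenever $h\le n^{1/(2Cd)}$. This range contains all trees and planar graphs with up to $n^{c}$ vertices, for an absolute constant $c>0$. It also contains all $r$-chromatic graphs with up to $c_r\log n/\log\log n$ vertices. The function $h^{Cd}$ cannot be improved in either theorem, even if one asks for just one copy of $H$.

\begin{prop}\label{prop:lower}
Let $r\ge2$, $d\ge16r$ and $h\ge(20rd)^2$. There are an $r$-chromatic $d$-degenerate graph $H$ on $h$ vertices with $\chi^*(H)=\ccr(H)$, and an $H$-free graph $G$ whose order $n$ is divisible by $h$, such that $\delta(G)\ge(1-1/\chi^*(H))n+h^{d/(16r)}$.
\end{prop}

\subsection{Notation}

For a vertex $v$ of $G$, put $\bN(v)=V(G)\setminus N(v)$ and $\bd(v)=|\bN(v)|$. The elements of $\bN(v)$, \emph{including $v$ itself}, are the \emph{non-neighbors} of $v$. We write $e(X)$ for the number of edges inside $X$, and $[a,b]$ for the integers from $a$ to $b$.

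The integer $r$ is fixed throughout, while $h\ge2$ and $d\ge1$ vary. A \emph{constant} is a positive number that depends only on $r$, and the notation $O(\cdot)$, $\Omega(\cdot)$ hides only constants. A \emph{parameter} is a number $h^{-a}$ with $a$ constant. For parameters $x$ and $y$, we write $x\ll y$ if $x\le y^{C}$ for a sufficiently large constant $C$. Thus $x\ll1/h$ makes $x$ smaller than any given constant. A number is \emph{large} if it is at least $h^{Cd}$, where the constant $C$ is sufficiently large in terms of the other constants in use. A set is large if its size is.

\subsection{Main theorem and structure of the paper}

A \emph{bottle} with $j$ classes, where $j\in[1,r]$, is a $d$-degenerate graph $B$ with a proper coloring whose first $j-1$ classes have size $\omega$ and whose last class, the \emph{neck}, has size $\alpha\omega$. Here $\omega\le h$ and $\alpha\omega$ are positive integers and $\alpha\le1$. The \emph{ratio} of $B$ is $\chi=j-1+\alpha$. Note that $\alpha\ge1/h$, and that $\alpha=1$ or $\alpha\le1-1/h$.

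Take $r-1$ disjoint copies of $H$, align their color-classes of size $\sigma(H)$, and permute the other classes cyclically. This gives a bottle with $r$ classes and ratio $\ccr(H)$. Permuting all the classes of $r$ copies gives a bottle of ratio $r$. Both of our theorems will follow from the next result, which confines the uncovered vertices to a small set chosen in advance.

\begin{thm}\label{thm:main}
Let $B$ be a bottle with $r$ classes and ratio $\chi$, and let $S=h^{Cd}$, where $C$ is a sufficiently large integer constant. Let $G$ be a graph on $n\ge S$ vertices such that
\begin{equation}\label{eq:ore}
\bd(x)+\bd(y)\le2(n/\chi-S)\qquad\text{for all nonadjacent }x\ne y.
\end{equation}
Then there are sets $R\subseteq R^*\subseteq V(G)$ with $|R|\le S^{1/10}$ and $|R^*|\le2S^{1/2}$ such that the following holds. For every $A\subseteq V(G)\setminus R^*$ with $|A|\le S^{1/3}$, the graph $G-A$ has a $B$-tiling that misses fewer than $|B|$ vertices outside $R$. If $\bd(v)\le n/\chi$ for all $v$, then it misses no vertex outside $R$.
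\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ore}]
Let $B$ be the above bottle of ratio $\ccr(H)$. Add to $G$ a set of $rS$ vertices adjacent to all other vertices. The new graph satisfies~\eqref{eq:ore}. Apply Theorem~\ref{thm:main} with $A=\emptyset$ and discard the copies of $B$ that contain new vertices. Only $O(hS)$ vertices of $G$ are left uncovered.
\end{proof}

Section~\ref{sec:tools} contains the embedding tools. We outline the proof of Theorem~\ref{thm:main} in Section~\ref{sec:sketch} and carry it out in Sections~\ref{sec:nonext} and~\ref{sec:ext}. Theorem~\ref{thm:perfect} is deduced in Section~\ref{sec:perfect}, and Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}.

\section{Tools and rich tuples}\label{sec:tools}

\subsection{Stability and embedding}

The following standard statement combines the removal lemma~\cite{EFR} with the Erd\H{o}s--Simonovits stability theorem~\cite{Sim}. We use it only with constant $\delta$.

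\begin{lemma}[{\bf Stability Lemma}]\label{lem:stab}
For all $i\ge1$ and $\delta>0$ there is $c>0$ such that the following holds. A graph on $N\ge1/c$ vertices with at least $(1-1/i-c)N^2/2$ edges and fewer than $cN^{i+1}$ copies of $K_{i+1}$ can be made a balanced complete $i$-partite graph by adding or deleting at most $\delta N^2$ edges.
\end{lemma}

A \emph{tuple} is a sequence of at most $r$ vertex sets, which need not be disjoint. A tuple $(A_1,\dots,A_j)$ is \emph{rich} if, for each $i$, every set of at most $4d+2$ vertices of $\bigcup_{l\ne i}A_l$ has at least $h^{20r}$ common neighbors in $A_i$.

Let $J$ be a properly $j$-colored $4d$-degenerate graph on at most $h^{10r}$ vertices. By following a degeneracy order, we can embed $J$ greedily in a rich tuple so that color $i$ goes into $A_i$. We can prescribe the images of two nonadjacent vertices within the appropriate sets, and the other images can avoid any $2h^{10r}$ given vertices.

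A \emph{clique} of $(X_1,\dots,X_j)$ is an element of $X_1\times\dots\times X_j$ with pairwise adjacent entries. Suppose that all the $X_i$ are large. The tuple is \emph{dense} if its cliques form an $\Omega(1)$ proportion of $X_1\times\dots\times X_j$. It is \emph{good} if $j=1$, or if for some two indices $a\neq b$, an $h^{-O(1)}$ proportion of the pairs in $X_a\times X_b$ are \emph{extendable}. This means that the pair is completed to a clique by an $\Omega(1)$ proportion of the choices of the other entries. By averaging, dense tuples are good. Whenever we obtain one tuple from another, the new implicit constants will depend only on the old ones and on $r$.

The proof of the next lemma combines a counting form of an argument of Nikiforov~\cite{Nik} with dependent random choice~\cite{FS,KS}.

\begin{lemma}[{\bf Embedding Lemma}]\label{lem:embed}
For every good tuple $(X_1,\dots,X_j)$ there is a rich tuple $(A_1,\dots,A_j)$ with $A_i\subseteq X_i$ for all $i$.
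\end{lemma}

\begin{proof}
Assume that $j\ge2$ and that the two special indices are $1$ and $2$. Let $N=h^{Cd}$ for a sufficiently large constant $C$, and replace the $X_i$ by independent random $N$-subsets. By Chebyshev's inequality, an extendable pair retains half of its proportion of completions with probability at least $1/2$. So we may assume that $|X_i|=N$ for all $i$, and that a proportion $p=h^{-O(1)}$ of the pairs in $X_1\times X_2$ have a proportion at least $c=\Omega(1)$ of completions.

Put $D=4d+2$ and $t=4(D+1)$. We consider arrays whose $i$-th column has entries in $X_i$. An array is \emph{complete} if any two entries in different columns are adjacent. We first show that
\begin{equation}\label{eq:array}
\text{a uniformly random array with $t$ rows is complete with probability at least }h^{-O(t^2)}.
\end{equation}
Let $c_i=2^{2-i}c$ and $T=\lceil t\prod_{i=2}^{j-1}(4/c_i)\rceil=O(t)$. Expose a random array with $T$ rows column by column. After $i\ge2$ columns we want a set $I_i$ of rows that is complete in these columns, and in which each row has a proportion at least $c_i$ of completions to a clique. By two applications of Jensen's inequality, the set of all rows can serve as $I_2$ with probability at least $p^{T^2}$.

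Given $I_i$, say that $y\in X_{i+1}$ \emph{suits} a row if this row, followed by $y$, has a proportion at least $c_i/2$ of completions. Each row of $I_i$ is suited by at least $c_iN/2$ vertices. Hence at least $c_iN/4$ vertices each suit at least $c_i|I_i|/4$ rows. By the pigeonhole principle, there is a set $I_{i+1}\subseteq I_i$ of at least $c_i|I_i|/4$ rows and a set of at least $2^{-T-2}c_iN$ vertices that suit all of them. The next column consists of such vertices with probability $2^{-O(T^2)}$. Thus some $t$ rows are complete with probability at least $h^{-O(T^2)}$. There are at most $2^T$ sets of rows, and~\eqref{eq:array} follows.

Now take a random array with $t$ rows. Let $A_i$ be the set of vertices of $X_i$ adjacent to all entries outside column $i$. Suppose that the array is complete and that $(A_1,\dots,A_j)$ is not rich. Then for some $i$, a set $Q\subseteq\bigcup_{l\ne i}A_l$ of size at most $D$ has fewer than $h^{20r}\le N^{1/4}$ common neighbors in $A_i$, and all entries of column $i$ are among them. The set $A_i$ does not depend on column $i$. Summing over $i$ and all sets $Q\subseteq\bigcup_lX_l$ of size at most $D$, we bound the probability of this event by
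\[
j(jN+1)^D N^{-3t/4}\le N^{-t/2}.
\]
As $t=O(d)$, this is less than the probability in~\eqref{eq:array} when $C$ is sufficiently large.
\end{proof}

\subsection{Extending tuples}

In this subsection $k$ is large and the host graph has at most $2rk$ vertices. A good tuple with at least two sets is \emph{anchored} if the extendable pairs in its definition can be chosen so that each has $\Omega(k)$ common non-neighbors. A \emph{seed} is a tuple that is dense or anchored.

\begin{lemma}[{\bf Extension Lemma}]\label{lem:extend}
Let $i\in[1,r-1]$, and let $(X_1,\dots,X_i)$ be a seed in which every vertex has at most $k$ non-neighbors in the host graph. Let $U$ be a vertex set and $p$ a parameter.
\begin{enumerate}[{\rm(i)}]
\item If $|U|\ge(i+\Omega(1))k$, then $(X_1,\dots,X_i,U)$ is a seed. It is dense if the given seed is dense.
\item If $|U|\ge(i+p)k$, then there is a good tuple $(Y_1,\dots,Y_i,Z)$ with $Y_l\subseteq X_l$ and $Z\subseteq U$, where each subset has relative size $h^{-O(1)}$. If the given seed is dense and every $X_l$ is a subset of $U$ of size $\Omega(k)$, then the new tuple can be chosen to be a seed.
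\end{enumerate}
\end{lemma}

\begin{proof}
Every clique of the seed has at least $|U|-ik$ common neighbors in $U$, which gives~(i). If two of its entries have $\Omega(k)$ common non-neighbors, then it has at least $|U|-ik+\Omega(k)$. This gives~(ii) for anchored seeds.

Suppose then that the cliques form a proportion $c=\Omega(1)$ of $\prod X_l$. We may assume that $p\ll1/h$. Put $\delta=c/4$ and $\nu=\delta^r/2^{r+1}$. Among all boxes $Y=\prod Y_l$ with $\emptyset\neq Y_l\subseteq X_l$, choose one that maximizes
\[
(\text{proportion of cliques in }Y)\cdot\prod_l\left(|Y_l|/|X_l|\right)^{\nu}.
\]
The proportion of cliques in $Y$ is at least $c$, and $|Y_l|\ge c^{1/\nu}|X_l|$ for all $l$. By maximality, a sub-box of $Y$ of relative volume $v$ contains at most a proportion $v^{1-\nu}\le(1-\nu)v+\nu$ of the cliques of $Y$. This has two consequences.
\begin{enumerate}[(a)]
\item Each $y\in Y_l$ is completed to a clique of $Y$ by a proportion at least $c/2$ of the choices of the other entries. To see this, consider the sub-box obtained by deleting $y$.
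\item If $Y_l'\subseteq Y_l$ and $|Y'_l|\ge\delta|Y_l|$ for all $l$, then $\prod Y'_l$ contains a proportion at least $\delta^r-2^r\nu=\delta^r/2$ of the cliques of $Y$. To see this, sum the bound over the other boxes with sides $Y'_l$ or $Y_l\setminus Y'_l$.
\end{enumerate}
Call a vertex \emph{full} if it has at least $\delta|Y_l|$ neighbors in $Y_l$ for every $l$. If $U$ has at least $p^2|U|$ full vertices, let $Z$ be the set of these vertices. The resulting tuple is dense by~(b). So assume that there are fewer.

Let $a_l(z)=|\bN(z)\cap Y_l|/|Y_l|$ and $p'=p/(2r)$. We have $\sum_{z\in U}\sum_la_l(z)\le ik\le(1-2p')|U|$. Hence at least $p'|U|$ vertices $z\in U$ satisfy $\sum_la_l(z)\le1-p'$, and at least half of them are not full. So there are an index $l$ and a set $Z$ of $\Omega(p|U|)$ such vertices with $a_l(z)>1-\delta$. Each $z\in Z$ has at least $p'|Y_l|$ neighbors $y\in Y_l$ and satisfies $\sum_{l'\ne l}a_{l'}(z)<\delta$. By~(a), each of these pairs $(z,y)$ has a proportion at least $c/2-\delta=c/4$ of completions. Thus $(Y_1,\dots,Y_i,Z)$ is good.

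Finally suppose that $Y_l\subseteq U$ and $|Y_l|=\Omega(k)$. At most $p^2|U|\le p'|Y_l|/2$ vertices of $Y_l$ are full, so in at least half of our pairs $y$ is not full. By~(a), such a $y$ has at least $\delta|Y_{l'}|$ neighbors in $Y_{l'}$ for every $l'\ne l$. It therefore has fewer than $\delta|Y_l|$ neighbors in $Y_l$. So $z$ and $y$ have at least $(1-2\delta)|Y_l|=\Omega(k)$ common non-neighbors, and the tuple is anchored.
\end{proof}

\noindent\textbf{Vertices of low degree.}
Under an Ore-type condition, the bound of $k$ non-neighbors holds only outside some set $L$ that induces a complete graph. We deal with $L$ by the following convention.

Before each application of Lemma~\ref{lem:extend}, replace each $X_l$ by $X_l\cap L$ or $X_l\setminus L$. By the pigeonhole principle, some choice gives a seed of the same kind. The sets shrink by a factor $h^{O(1)}$, and only by a constant factor if the seed is dense. If the new sets avoid $L$, the lemma applies.

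Otherwise we stop and apply Lemma~\ref{lem:embed}. One set $A_l$ of the resulting rich tuple induces a complete graph. Hence, when we greedily embed a colored $d$-degenerate graph on at most $rh$ vertices, all the color-classes for which we have no set yet can also be placed in $A_l$. In our applications the target sets are nested and increasing, so each class still lands in its target set.

\begin{lemma}\label{lem:root}
Let $j\in[1,r]$ and let $p$ be a parameter. Suppose that $|G|\ge(j-1+p)k$, and that the vertices with more than $k$ non-neighbors are pairwise adjacent. Let $U$ contain all but at most $k$ vertices of $G$. Then every properly $j$-colored $d$-degenerate graph on at most $rh$ vertices has a copy in $G$ whose first $j-1$ classes lie in $U$. If no vertex has more than $k$ non-neighbors, then there is a rich tuple $(A_1,\dots,A_j)$ with $A_1,\dots,A_{j-1}\subseteq U$.
\end{lemma}

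\begin{proof}
The case $j=1$ is trivial. For $j\ge2$ we have $|U|\ge(j-2+p)k$, and we claim that there is a seed of $j-1$ subsets of $U$. For $j=2$ take $U$ itself. For $j\ge3$, Lemma~\ref{lem:extend}(i) gives a dense tuple of $j-2$ subsets of $U$ of size $\Omega(k)$, and part~(ii) extends it to the required seed. Apply part~(ii) once more with the set $V(G)$, and then apply Lemma~\ref{lem:embed}.
\end{proof}

We will often take $U$ to be the neighborhood of a further vertex $u$. Then $u$ can replace a vertex of the last class, and we obtain a copy that covers $u$.

\section{Proof sketch of Theorem~\ref{thm:main}}\label{sec:sketch}

Let $k=n/\chi$. The degree condition is tight on nearly independent sets of size about $k$. Section~\ref{sec:nonext} treats graphs without such sets. We first find an almost perfect fractional $B$-tiling by linear programming duality, an approach used for tilings in, for example,~\cite{MS}. The dual problem asks for copies of $B$ that lie early in a given ordering of the vertices.

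The difficulty is that we must work to a precision of $h^{-O(1)}$, while Lemma~\ref{lem:embed} allows just one pair of sets with such a small density. We therefore place the classes with constant precision, except for the neck and one other class, and average over the choice of that class. Lemma~\ref{lem:extend}(ii) is what permits two precise steps. The first of them either keeps the tuple dense or makes it anchored, and an anchored tuple has constant slack in every later step.

A random process turns the fractional tiling into an integral one. We then move the uncovered vertices into a small set along a nested sequence of random sets. This is the vortex technique of iterative absorption; see~\cite{BGKLMO}.

In Section~\ref{sec:ext} we split off the nearly independent sets, correct their sizes, tile the rest of the graph by Section~\ref{sec:nonext}, and complete the tiles by Hall's theorem. This part follows the pattern of the extremal arguments in~\cite{KSS,KO,SZ}.

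\section{The non-extremal case}\label{sec:nonext}

Throughout this section $B$ is a bottle with $j$ classes and ratio $\chi=j-1+\alpha$, and $L$ is a set of pairwise adjacent vertices. For a vertex set $W$ and a vertex $v$, put
\[
a_W(v)=\frac{|\bN(v)\cap W|}{|W|},\qquad b_W(v)=\frac{e(\bN(v)\cap W)}{|W|^2}.
\]
We call $W$ \emph{$(\xi,\gamma)$-non-extremal} if every $v\in W\setminus L$ satisfies $a_W(v)\le1/\chi+\xi$ and at least one of the inequalities $a_W(v)\le1/\chi-\gamma$ and $b_W(v)\ge\gamma$.

\subsection{Fractional tilings}

In this subsection the host graph is $G[W]$. We put $k=|W|/\chi$, and apply the results of Section~\ref{sec:tools} with $(1+r\xi)k$ in place of $k$.

\begin{lemma}\label{lem:seed}
Let $\xi\ll\tau\ll\gamma\ll1/h$ and $i\in[1,r-1]$. Let $W$ be large and $(\xi,\gamma)$-non-extremal. If $U\subseteq W$ and $|U|\ge(i-\tau)k$, then there is a seed of $i+1$ subsets of $U$.
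\end{lemma}

\begin{proof}
If $|U\cap L|\ge\tau k$, take $i+1$ copies of $U\cap L$. Otherwise $U'=U\setminus L$ has at least $(i-2\tau)k$ vertices, each with at most $(1+r\xi)k$ non-neighbors. Apply Lemma~\ref{lem:stab} to $G[U']$ with a small constant $\delta$. Either $i+1$ copies of $U'$ form a dense tuple and we are done, or $G[U']$ differs in $O(\delta k^2)$ pairs from a complete $i$-partite graph with parts $U_1,\dots,U_i$. The bound on non-neighbors shows that these parts have size $(1\pm O(\delta))k$.

Let $V_l$ consist of the vertices of $U'$ with at most $k/10$ neighbors in $U_l$, and let $Z=U'\setminus\bigcup V_l$. If $|Z|\ge\tau k$, then $(U_1,\dots,U_i,Z)$ is dense.

Any two vertices of $V_l$ have at least $k/2$ common non-neighbors. So an edge of $V_l$ extends greedily to a copy of $K_{i+1}$ in $U'$, with at least $k/3$ choices at each step. Hence, if $e(V_l)\ge\tau^2k^2$ for some $l$, then $i+1$ copies of $U'$ form an anchored tuple.

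In the remaining case some $V_l$ has at least $(1-3\tau)k$ vertices and fewer than $\tau^2k^2$ edges. Let $v$ have minimum degree in $G[V_l]$. Then $\bN(v)\cap W$ has at least $(1-4\tau)k$ vertices in $V_l$, and hence $O(\tau k)$ outside $V_l$. So $a_W(v)\ge1/\chi-O(\tau)$ and $b_W(v)=O(\tau)$, a contradiction.
\end{proof}

A \emph{fractional $B$-tiling} assigns nonnegative weights to the copies of $B$ so that the \emph{load} of each vertex, meaning the total weight of the copies containing it, is at most $1$.

\begin{lemma}\label{lem:frac}
Let $\xi\ll\gamma\ll1/h$, and let $\eta$ be any parameter. If $W$ is large and $(\xi,\gamma)$-non-extremal, then $G[W]$ has a fractional $B$-tiling with total load at least $(1-\eta)|W|$.
\end{lemma}

\begin{proof}
We may assume that $j\ge2$ and $\eta\le\xi$. Choose $\xi\ll\zeta\ll\tau\ll\gamma$, and put $\kappa=1/(2r)$ and $\eta'=\eta/h$. Let $w\colon W\to\mathbb R$ satisfy $0\le w\le1$ and $w(T)\ge1$ for every copy $T$ of $B$. By linear programming duality, it is enough to show that $w(W)\ge(1-\eta)k/\omega$.

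Order $W$ by increasing weight, and for real $0\le x\le\chi$ let $U_x$ consist of the first $\lceil xk\rceil$ vertices. For a random copy $T$ of $B$, put
\[
g_T(x)=\mathbb E\,|T\cap U_x|/\omega-x.
\]
It suffices to find $T$ with $g_T\ge-\eta'$ everywhere. Indeed, each set $\{v:w(v)\le s\}$ equals $U_{x}$ for $x=|\{v:w(v)\le s\}|/k$, so
\[
1\le\mathbb E\,w(T)=\int_0^1\mathbb E\,|T\cap\{w>s\}|\,ds
\le\omega\int_0^1\left(\frac{|\{w>s\}|}{k}+\eta'\right)ds\le\frac{\omega\,w(W)}k+\eta .
\]

We construct $2j-1$ copies of $B$. Unless we say otherwise, class $l$ of each copy lies in $U_{l-1+\kappa}$ for $l<j$, and the neck lies in $U_{j-1+\zeta}$.
\begin{itemize}
\item In $T_0$, the first class lies in $U_{\eta'}$.
\item In $T_i$, for $i\in[1,j-1]$, class $i+1$ lies in $U_{i+\zeta}$.
\item In $T'_i$, for $i\in[1,j-1]$, the first $i+1$ classes all lie in $U_{i-\tau}$.
\end{itemize}
In each case we start with a seed for the first $i+1$ classes. For $T_0$ it is the single set $U_{\eta'}$. For $T_i$ with $i\ge1$, Lemma~\ref{lem:extend}(i) gives a dense tuple of sets of size $\Omega(k)$ inside $U_\kappa,\dots,U_{i-1+\kappa}$, and part~(ii) with $U=U_{i+\zeta}$ extends it to a seed. For $T'_i$ we use Lemma~\ref{lem:seed}. We then add the sets for the remaining classes other than the neck by Lemma~\ref{lem:extend}(i). If the neck has no set yet, we add one by part~(ii). Lemma~\ref{lem:embed} now gives the copy.

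Let $T'_0$ be chosen uniformly from $T_0,\dots,T_{j-1}$, and write $g_i=g_{T'_i}$. Let $T$ be $T'_i$ with probability proportional to $\tau^{2i}$, for $i\in[0,j-1]$. Clearly $g_T(x)\ge-\eta'$ for $x\le\eta'$. We check that $\sum_i\tau^{2i}g_i(x)\ge0$ for all other $x$, using the trivial bound $g_i\ge-r$ where needed.

Suppose that $i+\zeta\le x\le i+1-\tau$ with $i\in[0,j-2]$, where $\zeta$ is replaced by $\eta'$ if $i=0$. If $x<i+\kappa$, then the contribution of $T_i$ gives $g_0(x)\ge1/j-\kappa\ge\tau$. If $x\ge i+\kappa$, then $g_0(x)\ge i+1-x\ge\tau$. In both cases the sum is at least $\tau-r^2\tau^2\ge0$.

Suppose that $i-\tau\le x\le i+\zeta$ with $i\in[1,j-1]$. Then $g_l(x)\ge-\zeta$ for $l<i$, and $g_i(x)\ge\alpha-\zeta$. So the sum is at least $\alpha\tau^{2i}-2\zeta-r^2\tau^{2i+2}\ge0$.

Finally, if $x\ge j-1+\zeta$, then all our copies lie in $U_x$, and $g_i(x)=\chi-x\ge0$ for all $i$.
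\end{proof}

\subsection{Confining the uncovered vertices}

The \emph{test functions} of $W$ are the following functions of $x\in W$, one for each choice of $u,v\in W$:
\[
1,\qquad \mathbf 1_{\bN(v)}(x),\qquad \mathbf 1_{\bN(v)\cap N(u)}(x),\qquad
\mathbf 1_{\bN(v)}(x)\,\frac{|N(x)\cap\bN(v)\cap W|}{|W|}.
\]
A set $W'\subseteq W$ is a \emph{$\rho$-sample} of $W$ if the averages of each test function over $W$ and $W'$ differ by at most $\rho$. In that case
\begin{equation}\label{eq:sample}
|a_{W'}(v)-a_W(v)|\le\rho\quad\text{and}\quad|b_{W'}(v)-b_W(v)|\le\rho\qquad\text{for all }v\in W.
\end{equation}

\begin{lemma}\label{lem:almost}
Under the assumptions of Lemma~\ref{lem:frac}, $G[W]$ has a $B$-tiling missing at most $\eta|W|$ vertices.
\end{lemma}

\begin{proof}
We may assume that $\eta\le\xi$. Put $m=|W|$ and $t_0=\lceil m\ln(4/\eta)\rceil$. We define random sets $W=W^0\supseteq W^1\supseteq\dots\supseteq W^{t_0}$. For each test function $f$ of $W$, let
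\[
M_t(f)=(1-1/m)^{-t}\sum_{v\in W^t}f(v).
\]
We stop early if $|M_t(f)-M_0(f)|>m^{2/3}$ for some $f$. Until then, $W^t$ is a $\xi$-sample of $W$ of size $\Omega(\eta m)$, so it is $(2\xi,\gamma/2)$-non-extremal.

By Lemma~\ref{lem:frac}, $W^t$ has a fractional $B$-tiling $\varphi$ with total load at least $(1-\eta^3)|W^t|$. To obtain $W^{t+1}$, remove at most one object. A copy $T$ of $B$ is chosen with probability $\varphi(T)/m$, and a single vertex $v$ with probability $(1-\operatorname{load}(v))/m$. These probabilities sum to at most $1$.

Each vertex of $W^t$ is removed with probability exactly $1/m$. Hence $M_t(f)$ is a martingale with increments $O(h/\eta)$. By Azuma's inequality and a union bound over the $O(m^2)$ test functions, with probability at least $3/4$ no deviation exceeds $m^{2/3}$. In that case $|W^{t_0}|\le\eta m/2$. The expected number of single vertices removed is at most $\eta^3t_0\le\eta m/8$, so with probability at least $3/4$ there are at most $\eta m/2$ of them. When both events occur, the removed copies form the required tiling.
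\end{proof}

\begin{lemma}\label{lem:vortex}
Let $\xi\ll\gamma\ll1/h$ and let $M$ be large. Let $W_0$ be $(\xi,\gamma)$-non-extremal with $|W_0|>M^2$. Then there are sets $W_0\supseteq W_1\supseteq\dots\supseteq W_q$ with $|W_1|\le\xi|W_0|$ and $|W_q|\le M^2$ such that the following holds. If $|A\cap W_i|\le\xi|W_i|$ for all $i$, then $W_0\setminus A$ has a $B$-tiling that covers every vertex outside $W_q$, apart from fewer than $|B|$ vertices of $L$.
\end{lemma}

\begin{proof}
Given $W_i$ with $|W_i|>M^2$, choose a subset $W_{i+1}$ of size $\lfloor\xi|W_i|\rfloor$ that is a $|W_{i+1}|^{-1/3}$-sample of $W_i$. A random subset has this property with positive probability, by Hoeffding's inequality. The last set $W_q$ has at least $M$ vertices. If $j=1$ there is nothing more to prove, so let $j\ge2$.

The sampling errors sum to less than $\xi$. By~\eqref{eq:sample}, every $W_i$ is $(2\xi,\gamma/2)$-non-extremal, and $a_{W_{i+1}}(v)\le1/\chi+2\xi$ for all $v\in W_i\setminus L$.

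Choose $\eta\ll\xi$ and put $W_{q+1}=\emptyset$. For $i=0,\dots,q-1$ in turn, we cover all vertices of $W_i\setminus(W_{i+1}\cup A\cup L)$, using at most $\xi|W_{i+1}|$ vertices of $W_{i+1}$ and none of $W_{i+2}$. The unused part of $W_i\setminus(W_{i+1}\cup A)$ contains all but $3\xi|W_i|$ vertices of $W_i$, so it is $(O(\xi),\gamma/4)$-non-extremal. Lemma~\ref{lem:almost} covers all but $\eta|W_i|$ of its vertices.

We cover each remaining vertex $u\notin L$ by applying Lemma~\ref{lem:root} to the unused part of $W_{i+1}\setminus(W_{i+2}\cup A)$, with $k=(1/\chi+2\xi)|W_{i+1}|$. These copies take at most $rh\eta|W_i|\le\xi|W_{i+1}|$ vertices in total. So the unused part always has at least $(1-3\xi)|W_{i+1}|\ge(j-1+\alpha/2)k$ vertices, as the lemma requires.

At the end, the uncovered vertices of $W_0\setminus(A\cup W_q)$ lie in $L$. They are pairwise adjacent, so we can tile all but fewer than $|B|$ of them.
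\end{proof}

\section{The extremal case}\label{sec:ext}

We now prove Theorem~\ref{thm:main}. The argument includes the non-extremal case as $t=0$.

\subsection{The partition}

Put $k=n/\chi$ and choose parameters $\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_{r+1}\ll1/h$. Let $t\in[0,r]$ be maximal such that there are disjoint sets $K_1,\dots,K_t$ with $|K_i|=\lceil(1-\varepsilon_t)k\rceil$ and $e(K_i)\le\varepsilon_tk^2$. Note that $t=r$ is possible only if $\alpha=1$. Put $\varepsilon=\varepsilon_t$ and $K=\bigcup K_i$, and choose
\[
\varepsilon\ll\theta\ll\lambda\ll\beta\ll\xi\ll\tau\ll\gamma\ll\varepsilon_{t+1}.
\]

A vertex of $K_i$ is \emph{typical} if it has at most $\sqrt\varepsilon k$ neighbors in $K_i$. All but $2\sqrt\varepsilon k$ vertices of $K_i$ are typical, and each typical vertex has at least $(1-2\sqrt\varepsilon)k$ non-neighbors in $K_i$. Let
\[
L=\{v:\bd(v)>(1+2\sqrt\varepsilon)k\}.
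\]
By~\eqref{eq:ore}, the vertices of $L$ are pairwise adjacent, no typical vertex is in $L$, and every vertex of $L$ is adjacent to all typical vertices. A typical vertex of $K_i$ thus has at most $4\sqrt\varepsilon k$ non-neighbors outside $K_i$. Under the additional assumption in Theorem~\ref{thm:main}, $L$ is empty.

Let $V_i$ be the set of vertices with at most $\beta k$ neighbors in $K_i$. Let $W_0$ be the set of vertices with at most $\lambda k$ non-neighbors in $K$. Then $L\subseteq W_0$, and $W_0,V_1,\dots,V_t$ are pairwise disjoint. The vertices in none of these sets are \emph{exceptional}.

A vertex outside $K\cup W_0$ has at least $\lambda k/2$ typical non-neighbors, so there are $O(\sqrt\varepsilon k/\lambda)$ such vertices. We obtain the following properties.
\begin{enumerate}[(P1)]
\item All but $\theta k$ vertices are typical or lie in $W_0\setminus K$. In particular $|V_i|=(1\pm O(\theta))k$ and $|W_0|=(\chi-t\pm O(\theta))k$.
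\item Each vertex of $V_i$ has at most $2\beta k$ neighbors in $V_i$ and at most $2\beta k$ non-neighbors outside $V_i$.
\item Each vertex outside $\bigcup V_i$ has at least $\beta k/2$ typical neighbors in every $K_i$.
\end{enumerate}

Suppose that $t<r$. Put $j=r-t$, and let $B_0$ be the bottle induced by the last $j$ classes of $B$. Its ratio is $\chi_0=\chi-t$. The set $W_0$ is $(\xi,\gamma)$-non-extremal for $B_0$. Indeed, the bound $a_{W_0}(v)\le1/\chi_0+\xi$ for $v\notin L$ follows from~(P1). If also $a_{W_0}(v)>1/\chi_0-\gamma$ and $b_{W_0}(v)<\gamma$, then $(\bN(v)\cap W_0)\setminus K$ contains a set $K_{t+1}$ contradicting the maximality of $t$.

Fix a large $M=h^{O(d)}$. If $t<r$, let $W_1,\dots,W_q$ be given by Lemma~\ref{lem:vortex} for $B_0$. If $t=r$, put $q=1$ and $W_1=\emptyset$. For each $i\in[1,t]$, choose disjoint sets $R'_i,R''_i$ of $M^3$ typical vertices of $K_i$. Let
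\[
R=W_q\cup\bigcup_{i}(R'_i\cup R''_i).
\]
We choose $S$ after $M$, so that $|R|\le S^{1/10}$. Let $R^*$ be the union of $R$ and the largest set $W_i$ with $i\ge1$ and $|W_i|\le S^{1/2}$. Now let $A$ be as in the theorem. If $t<r$, then $|A\cap W_i|\le S^{-1/6}|W_i|$ for every $i$.

\subsection{Handling exceptional vertices and balancing}

Delete $A$ and all the sets $R'_i$. If $t=r$, put back fewer than $r$ vertices of $R'_1$ so that the number of vertices is divisible by $r$. From now on $V_i$ denotes the part of this set that is still present. Let $k'$ be the current number of vertices divided by $\chi$, and call $s_i=|V_i|-k'$ the \emph{surplus} of $V_i$. Initially $|s_i|=O(\theta k)$. Removing a copy of $B$ with $\omega$ vertices in $V_i$ does not change $s_i$.

The next three steps remove $O(\theta k)$ copies of $B$ and use no vertex of $R\cup W_1$.

\medskip\noindent\textbf{Step 1: Removing positive surpluses.}
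If $s=\lceil s_i\rceil>0$, we find $s$ disjoint copies of $K_{1,\omega}$ in $V_i\setminus R$. The vertices with $\bd(v)>k-S$ are pairwise adjacent, so by~(P2) at most $2\beta k+1$ of them lie in $V_i$. Every other vertex of $V_i$ has at least $|V_i|-|R|-(k-S)\ge s+\omega$ neighbors in $V_i\setminus R$.

Suppose that we have chosen fewer than $s$ stars. By~(P2), they meet at most $2\beta ks(\omega+1)<sk/2$ edges of $G[V_i]$. At least $k/2$ of the vertices just described lie outside $R$ and the stars, so one of them has fewer than $s$ neighbors in the stars. It is the center of a further star.

Remove the centers from $V_i$, declare them exceptional, and reserve the leaves of each star for its center. Now $s_i\le0$ for all $i$.

If $t=r$, declare the vertices of $W_0$ exceptional as well. Then distribute the exceptional vertices among the sets $V_i$ of negative surplus so that all surpluses become $0$. This is possible because $k'$ is an integer, and no center returns to its original set.

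\medskip\noindent\textbf{Step 2: Covering the exceptional vertices.}
Suppose first that $t<r$, and let $u$ be exceptional. Apply Lemma~\ref{lem:root} to the unused part of $W_0\setminus W_1$, with $(1+2\sqrt\varepsilon)k$ in place of $k$. If $u$ is a center, restrict this part to the common neighborhood of its leaves. By~(P1) and~(P2), at least $(j-1+\alpha/2)k$ vertices are available. As $u\notin L$, we get a copy of $B_0$ containing $u$.

Extend this copy by $\omega$ vertices from each $V_i$. If $u$ is a center, its leaves form one of the new classes. Choose all other new vertices among the typical vertices, one at a time, each adjacent to all chosen vertices in other classes. If $u$ is not a center, (P3) gives $\beta k/2$ candidates, of which $O(h\lambda k)$ are used or have a non-neighbor among the relevant chosen vertices. If $u$ is a center, (P2) leaves $(1-O(h\beta))k$ candidates.

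If $t=r$, we place $u$ in the class of the set to which it was assigned, and choose the rest of the copy by the same greedy procedure. In either case the surpluses do not change.

\medskip\noindent\textbf{Step 3: Removing negative surpluses.}
This step is needed only if $t<r$. While $s_i\le-\omega$ for some $i$, we remove a copy of $B$ with fewer than $\omega$ vertices in $V_i$ and exactly $\omega$ in each other $V_l$. This increases $s_i$ by at least $1$ and at most $\omega$, and leaves the other surpluses unchanged.

If $\alpha<1$, embed $j$ classes of size $\omega$ in the unused part of $W_0\setminus W_1$ by Lemma~\ref{lem:root}, and put the neck in $V_i$. If $\alpha=1$, then $\chi_0=j$, and this unused part contains all but $2\xi|W_0|$ vertices of $W_0$. By Lemmas~\ref{lem:seed} and~\ref{lem:embed} we can embed $j+1$ classes in it, and we use no vertex of $V_i$. In both cases the classes outside $W_0$ are chosen greedily from typical vertices, as in Step~2.

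\subsection{Completing the tiling}

All exceptional vertices are now covered, and $-\omega<s_i\le0$ for all $i$.

If $t<r$, then $\chi_0k'+O(\omega)$ vertices of $W_0$ remain. The removed vertices meet every $W_i$ in at most $\xi|W_i|$ vertices. So Lemma~\ref{lem:vortex} gives a $B_0$-tiling of the rest of $W_0$ that misses only vertices of $W_q$ and fewer than $|B|$ vertices of $L$. If $t=r$, we instead split $V_r$ into sets of size $\omega$, leaving fewer than $\omega$ vertices, all in $R''_r$.

In both cases we have $N$ partial tiles, where $|\omega N-k'|\le h^{O(1)}M^2$. Each of them lacks one class from each set $V_i$ that has not yet been tiled. By adding vertices of $R'_i$ or deleting vertices of $R''_i$, we arrange that $|V_i|=\omega N\ge k/2$ for these $i$.

Treat these sets one after another. Give each partial tile $\omega$ slots, and join a slot to $v\in V_i$ if $v$ is adjacent to all current vertices of its tile. By~(P2) and the definition of $W_0$, every vertex and every slot misses $O(h\beta k)$ elements of the other side. Hall's theorem gives a perfect matching, which adds a class from $V_i$ to every tile.

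The result is a $B$-tiling of $G-A$. The only vertices outside $R$ that it misses are fewer than $|B|$ vertices of $L$. This proves Theorem~\ref{thm:main}.\qed

\section{Perfect tilings}\label{sec:perfect}

To prove Theorem~\ref{thm:perfect} we must absorb an arbitrary subset of $R$. We use connectors in the sense of Lo and Markstr\"om~\cite{LM}, arranged along a template as in~\cite{NP}. A \emph{connector} for distinct vertices $u$ and $v$ is a set $T$, containing neither of them, such that both $T\cup\{u\}$ and $T\cup\{v\}$ have $H$-factors.

\subsection{Finding connectors}

\begin{lemma}\label{lem:connect}
Let $S$ be large, and let $G$ be an $n$-vertex graph with $\bd(v)\le n/\chi^*(H)-S/2$ for all $v$. Then any two vertices have a connector of size at most $h^{10r}$.
\end{lemma}

\begin{proof}
Put $k=n/\chi^*(H)$. Call two vertices \emph{linked} if, for every set of at most $h^{10r}$ vertices, they have a connector of size at most $h^8$ avoiding that set. Let $\Gamma$ be the graph of linked pairs. It is enough to show that $\Gamma$ has diameter at most $5r$. Indeed, we can choose disjoint connectors for the edges of a shortest path, all avoiding the path. Together with its inner vertices they form a connector for its ends.

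Let $(A_1,\dots,A_r)$ be rich. By embedding $H$ and deleting a vertex of color $r$, we see that
\begin{equation}\label{eq:link}
\parbox{0.85\textwidth}{a vertex adjacent to all of $A_1\cup\dots\cup A_{r-1}$ is linked to every other such vertex and to every other vertex of $A_r$.}
\end{equation}

We also need a bounded form of B\'ezout's identity. If some positive integers not exceeding $h$ have greatest common divisor $1$, then $1$ is a sum of at most $2h$ of these integers and their negatives. To see this, order the terms of a shortest such sum so that every partial sum $x$ satisfies $-h<x\le h$, and note that the partial sums are distinct.

\medskip\noindent\textbf{Case 1: $\hcf(H)=1$ and $r\ge3$.}
We first show that in a rich tuple $(A_1,\dots,A_r)$, any distinct $u\in A_1$ and $v\in A_2$ are linked. Write $e_1,e_2,\dots$ for the unit vectors. If two color-classes of $H$ differ in size by $s$, then giving them the colors $1$ and $2$ in the two possible ways produces class-size vectors that differ by $s(e_1-e_2)$. So there are properly $r$-colored graphs $J$ and $J'$, each a union of at most $2h$ disjoint copies of $H$, whose vectors differ by $e_1-e_2$.

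Identify their vertices, respecting colors, so that only one vertex of color $1$ in $J$ and one of color $2$ in $J'$ are left over. The union of two $d$-degenerate graphs is $4d$-degenerate. We can therefore embed $J\cup J'$ with these two vertices at $u$ and $v$, and the other vertices form a connector.

Put $p=1/(6rh)$, so that $\delta(G)\ge(1/2+p)n$, and let $c$ be a small constant. Every vertex $u$ has at least $pn$ neighbors in $\Gamma$. Otherwise we could delete $u$ and these neighbors, and Lemma~\ref{lem:root} and~\eqref{eq:link} would give another one.

Moreover, if disjoint sets $X,Y$ of size at least $pn$ have edge density at least $c$ between them in $G$, then $\Gamma$ has an edge between them. Indeed, Lemma~\ref{lem:extend}(i) extends $(X,Y)$ to a dense tuple of $r-1$ sets, part~(ii) adds one more set, and Lemma~\ref{lem:embed} applies.

Let $D_i(u)$ be the ball of radius $i$ about $u$ in $\Gamma$. It follows that, for $i\ge1$, the vertices of $D_i(u)$ have on average at most $cn$ neighbors of $G$ outside $D_{i+1}(u)$. (We may decrease $p$ so that $p\le c$.) In particular $|D_2(u)|\ge(1/2-c)n$ for every $u$. If $|D_3(u)|\ge(1/2+2c)n$ for some $u$, then $\Gamma$ has diameter at most $10$.

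Otherwise put $X=D_2(u)$ and $Y=V(G)\setminus X$. Both sets have size $(1/2\pm2c)n$, and there are at most $4cn^2$ edges between them. The minimum degree now forces $r=3$, and each of $G[X]$ and $G[Y]$ has $O(cn^2)$ non-edges. Let $X'$ be the set of vertices with at least $n/5$ neighbors in $X$, and define $Y'$ likewise. Then $X'\cup Y'=V(G)$, and $X\setminus X'$ and $Y\setminus Y'$ have size $O(cn)$.

Fix $x\in X$ with $O(cn)$ non-neighbors in $X$. For every $v\in X'$, three copies of $N(x)\cap N(v)\cap X$ form a dense tuple. So by~\eqref{eq:link}, any two vertices of $X'$ are at distance at most $2$ in $\Gamma$. The same holds for $Y'$. We may therefore assume that $X'\cap Y'=\emptyset$, and we need one edge of $\Gamma$ between these sets.

Every vertex of the smaller set has at least $pn$ neighbors in the other, and every edge of $G$ lies in at least $2pn$ triangles. Hence $\Omega(p^2n^3)$ triangles meet both sets. By symmetry, we may assume that $U=N(y)\cap X'$ spans $\Omega(p^2n^2)$ edges for some $y\in Y'$. Each vertex of $X'$ has at least $3n/10$ neighbors in $X$, so any two have $\Omega(n)$ common neighbors in $X\cap X'$. Thus $(U,U,X')$ is good, and by~\eqref{eq:link} the vertex $y$ is linked to a vertex of $X'$.

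\medskip\noindent\textbf{Case 2: $\hcf(H)=1$ and $r=2$.}
By Lemma~\ref{lem:root} and~\eqref{eq:link}, every vertex is linked to a vertex of some rich pair. So it suffices to link distinct $u\in A_1$ and $v\in A_3$, where $(A_1,A_2)$ and $(A_3,A_4)$ are rich. Consider the colorings of $H$ in which each component is properly colored with $\{1,2\}$ or with $\{3,4\}$. Call the difference of two class-size vectors of such colorings a \emph{move}.

For a component with sides of sizes $a$ and $b$, the following vectors are moves:
\[
(a-b)(e_1-e_2),\qquad(a-b)(e_3-e_4),\qquad a(e_1-e_3)+b(e_2-e_4).
\]
The greatest common divisor of the numbers $a-b$ divides $\hcf_\chi(H)\le2$. It is odd because some component has odd order. So each of $e_1-e_2$ and $e_3-e_4$ is a sum of at most $2h$ moves. It follows that $(a+b)(e_1-e_3)$ is a sum of at most $1+4h^2$ moves. As $\hcf_c(H)=1$, the vector $e_1-e_3$ is a sum of at most $9h^3$ moves. The construction at the start of Case~1 now gives connectors of size at most $9h^4\le h^8$.

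\medskip\noindent\textbf{Case 3: $\hcf(H)\ne1$.}
Here $n=rk$. By Lemma~\ref{lem:extend}(i), Lemma~\ref{lem:embed} and~\eqref{eq:link}, two vertices are linked if their common neighborhood contains a dense tuple of $r-1$ sets. If $r=2$, any two vertices have at least $S$ common neighbors and we are done. So let $r\ge3$.

Let $c$ be a small constant, and write $o(1)$ for quantities that tend to $0$ with $c$. Call two vertices \emph{close} if they have at least $(r-2+c)k$ common neighbors. Close vertices are linked, by Lemma~\ref{lem:extend}(i). A vertex with at most $(1-c)k$ non-neighbors is close to all others, so we may assume that there is no such vertex. Vertices with at least $ck$ common non-neighbors are close. Hence among any $r+1$ vertices two are close, and every component of $\Gamma$ has diameter at most $2r$.

Suppose that $u$ and $v$ lie in different components. Their common neighborhood has $(r-2+o(1))k$ vertices and contains no dense tuple of $r-1$ sets. By Lemma~\ref{lem:stab}, it splits into sets $U_3,\dots,U_r$ of size $(1+o(1))k$, each spanning $o(k^2)$ edges. Put $U_1=\bN(u)$ and $U_2=\bN(v)\setminus U_1$. These sets also have size $(1+o(1))k$.

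By the degree condition, only $o(k^2)$ non-edges leave each of $U_3,\dots,U_r$. No vertex is close to both $u$ and $v$. So for all but $o(k)$ vertices $x\in U_1\cup U_2$, the set $\bN(x)$ agrees with $U_1$ or with $U_2$ up to $o(k)$ vertices. Call $x$ \emph{inner} if this is the set containing $x$, and \emph{outer} otherwise.

An inner vertex is nonadjacent to almost all of its own set and adjacent to almost all of the other. For an outer vertex the opposite holds. Since adjacency is symmetric, there are only $o(k^2)$ pairs formed by an inner and an outer vertex. So almost all vertices of $U_1\cup U_2$ are of the same kind.

Let $V_l$ be the set of vertices with at most $k/10$ neighbors in $U_l$. The vertices of $V_l$ are pairwise close, and $V_l$ contains a vertex $x_l$ for which $\bN(x_l)$ agrees with $U_l$ up to $o(k)$ vertices. Every vertex has at least $k/(2r)$ non-neighbors in some $U_l$, and is then equal or close to $x_l$. To reach a contradiction, we show that $V_1,\dots,V_r$ lie in one component.

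Suppose that almost all vertices of $U_1\cup U_2$ are outer. Then $G[U_1]$ and $G[U_2]$ are almost complete. For $l\ge3$, the common neighborhood of $x_1$ and $x_l$ contains almost all of $U_2$, so these vertices are linked. In the same way $x_2$ and $x_l$ are linked.

Suppose that almost all are inner. Then $G$ differs in $o(k^2)$ pairs from the complete $r$-partite graph on $U_1,\dots,U_r$, and almost all of $U_l$ lies in $V_l$. If some vertex $y$ lies in no $V_l$, then the sets $N(y)\cap U_l\cap V_l$ form a dense tuple. Otherwise, say, $|V_1|\ge k$. Any $y\in V_1$ then has at least $S/2$ neighbors in $V_1$, and every vertex of $V_1$ has at most $k/8$ non-neighbors outside $U_1$. So $N(y)\cap V_1$ and the sets $N(y)\cap U_l\cap V_l$ for $l\ge2$ form a dense tuple. In both cases, Lemma~\ref{lem:embed} and~\eqref{eq:link} show that $y$ is linked to a vertex of every $V_l$.
\end{proof}

\subsection{Absorbing the uncovered vertices}

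\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $B$ be a bottle of ratio $\chi^*(H)$ made of copies of $H$, and put $S=h^{Cd}$. Every vertex satisfies $\bd(v)\le n/\chi^*(H)-S$. Let $R$ and $R^*$ be given by Theorem~\ref{thm:main}.

For $g\in[1,\lfloor|R|/h\rfloor]$ and $i\in[1,h]$, choose a vertex $y_{gi}$ and an $(h-1)$-set $P_{gi}$, all disjoint and outside $R^*$. Let $Y$ be the set of all chosen vertices. Let $\mathcal E$ consist of the $h$-sets
\[
\{y_{g1},\dots,y_{gh}\},\qquad P_{gi}\cup\{y_{gi}\},\qquad P_{gi}\cup\{u\}\quad(u\in R).
\]
If $R_0\subseteq R$ and $h$ divides $|R_0|$, then $Y\cup R_0$ can be partitioned into members of $\mathcal E$. Indeed, use sets of the first and third kinds for $|R_0|/h$ values of $g$, and sets of the second kind for the other values.

For each $E=\{v_1,\dots,v_h\}\in\mathcal E$, choose a copy of $H$ on new vertices $z_1,\dots,z_h$, and for each $i$ a connector $T_i$ for $v_i$ and $z_i$. Let $A_E$ be the union of this copy and these connectors. Then both $A_E$ and $A_E\cup E$ have $H$-factors.

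We can make all these choices pairwise disjoint and disjoint from $R^*\cup Y$. They use at most $h^{O(1)}|R|^2\le S^{1/3}$ vertices, including $Y$. After the deletion of any $3S^{1/2}$ vertices, Lemmas~\ref{lem:root} and~\ref{lem:connect} still apply, so each choice can be made.

Put $A=Y\cup\bigcup_EA_E$. Then $A\cup R_0$ has an $H$-factor for every $R_0$ as above. In particular $h$ divides $|A|$. By Theorem~\ref{thm:main}, $G-A$ has an $H$-tiling whose set $R_0$ of uncovered vertices lies in $R$. As $h$ divides $|R_0|$, an $H$-factor of $A\cup R_0$ completes the tiling.
\end{proof}

\section{The lower bound}\label{sec:lower}

We adapt the usual random construction for the quantitative Erd\H{o}s--Stone theorem; see~\cite{CS}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t=\lfloor d/(r-1)\rfloor\ge16$ and $p=h^{-1/2}$. Let $H$ consist of the complete $r$-partite graph with classes of size $t$ and $h-rt$ isolated vertices. Then $H$ is $d$-degenerate, $\hcf(H)=1$, and $\ccr(H)=r-1+\alpha$, where $\alpha=(r-1)t/(h-t)\le p/(10r)$.

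Let $N=\lfloor h^{t/4}\rfloor$. The expected number of copies of $K_{t,t}$ in the random graph $G(N,p)$ is at most $N^{2t}p^{t^2}/t!^2\le1/t!^2$. Together with the Chernoff bound, this gives a $K_{t,t}$-free graph $G_0$ on $N$ vertices with minimum degree at least $pN/2$.

Put $k=\lfloor(1-p/2)N\rfloor$. Take the join of $G_0$ and $r-2$ independent sets of size $k$, and delete fewer than $h$ vertices so that the order $n$ is divisible by $h$. Call the resulting graph $G$. In a copy of the complete $r$-partite part of $H$, each independent set could meet only one class. So two classes would lie in $G_0$, which is impossible. Thus $G$ is $H$-free.

Every vertex of $G$ has at most $k$ non-neighbors, and $n\ge(r-1)k+pN/3$. Hence
\[
\delta(G)-\left(1-\frac1{\ccr(H)}\right)n\ \ge\ \frac{n}{\ccr(H)}-k\ \ge\ \frac{pN/3-\alpha N}{r}\ \ge\ h^{t/4-1}\ \ge\ h^{d/(16r)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

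Theorems~\ref{thm:perfect} and~\ref{thm:ore}, with Proposition~\ref{prop:lower}, show that for $d$-degenerate tiles on $h$ vertices the classical thresholds take effect at $n=h^{\Theta(d)}$ in the worst case. Three questions remain.

First, Proposition~\ref{prop:lower} assumes that $h$ is at least quadratic in $d$. For dense tiles our bound is $2^{O(h\log h)}$, and we do not know whether $2^{O(h)}$ suffices.

Second, our error term is optimal among bounds that hold for every $n$, but it may shrink once $n\ge h^{Cd}$. Is an error of $h^{O(1)}$ enough in that range, whatever the degeneracy?

Third, our constant $C$ depends badly on $r$, in part through Lemma~\ref{lem:stab}. It would be interesting to know whether an absolute constant works.

\end{document}
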